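# Doubly periodic water waves with vorticity: a short proof in streamline coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seth, Varholm and Wahlén used an ansatz of Lortz to construct symmetric, doubly periodic gravity-capillary waves with vorticity. Their proof has to track a loss of derivatives caused by a transport equation. We take the streamlines, parametrised by normalised time, as the unknown. The transport equation is then solved explicitly, and the theorem follows from the ordinary implicit function theorem and Schauder theory for the Laplacian. The proof also removes the smallness assumption on the Bernoulli function, needs less regularity, and gives a smoother free surface.

## 1. The result

### The problem

Fix $g,\sigma,d,\lambda_1,\lambda_2>0$, and put $\kappa_j=2\pi/\lambda_j$ and $\kappa=(\kappa_1,\kappa_2)$. Throughout, *periodic* means periodic in $x'=(x_1,x_2)$ with respect to the diamond lattice generated by $\frac12(\lambda_1,\pm\lambda_2)$. This lattice contains $\lambda_1\mathbb Z\times\lambda_2\mathbb Z$.

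For $j=1,2$, let $R_j$ be the reflection of the $j$th coordinate. A vector field is *$(\pm)$-symmetric* if $u\circ R_j=\pm(-1)^jR_ju$ for $j=1,2$. The curl exchanges the two classes. A pair $(u,\eta)$ is *symmetric* if $u$ is $(+)$-symmetric and the function $\eta(x')$ is even in both variables.

The fluid occupies $\Omega^\eta=\{-d<x_3<\eta(x')\}$, and $\mathbf n=(-\nabla\eta,1)/\sqrt{1+|\nabla\eta|^2}$ is the upward normal. For a periodic velocity field $u$ that is tangent to the boundary and has $u_1>0$, define the travel time $\tau$ and the period $q$ by

$$u\cdot\nabla\tau=1,\qquad \tau|_{x_1=0}=0,\qquad q=\tau(\cdot+\lambda_1e_1)-\tau .$$

Given a function $h$, put

$$H(c)=h(\lambda_1/c),\qquad Q(c)=\tfrac12c^2-H(c).$$

The problem posed in [SVW] is to find $(u,\eta,c)$ such that

$$
\begin{aligned}
\operatorname{curl}u&=h'(q)\,\nabla q\times\nabla\tau,\quad \operatorname{div}u=0&&\text{in }\Omega^\eta,\\
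u&\ \text{ is tangent to }\partial\Omega^\eta,\\
\tfrac12|u|^2+g\eta+\sigma\nabla\cdot\mathbf n-h(q)&=Q(c)&&\text{on }x_3=\eta,\\
\operatorname{av}u_1&=c .
\end{aligned}\tag{1}
$$

Here $\operatorname{av}$ is the mean over a period cell. Solutions of (1) are steady Euler flows with pressure $h(q)+Q(c)-\frac12|u|^2-gx_3$. The trivial solutions are $(ce_1,0,c)$.

For $k\in\kappa_1\mathbb Z\times\kappa_2\mathbb Z$ with $k\neq0$, set

$$f_k(x_3)=\frac{\cosh(|k|(x_3+d))}{|k|\sinh(|k|d)},\qquad \ell_k(c)=g+\sigma|k|^2-c^2k_1^2f_k(0),$$

and set $\ell_0=g$. Let $c_*>0$ be the root of $\ell_\kappa$, and let $\eta_*=\cos\kappa_1x_1\cos\kappa_2x_2$. As in [SVW], we assume

$$\ell_k(c_*)=0\quad\text{only for }k=(\pm\kappa_1,\pm\kappa_2).\tag{N}$$

This excludes only countably many $\sigma$. Indeed, $\ell_k(c_*)$ is affine in $\sigma$, and it vanishes identically only for these four $k$.

Finally, let $\mathcal D=\mathbb R^2\times[-d,0]$. To compare velocity fields on different domains, [SVW] uses the flattened field

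$$\bar u=\operatorname{adj}(D\Pi)\,(u\circ\Pi),\qquad \Pi(a)=a+(1+a_3/d)\,\eta(a')e_3\quad(a\in\mathcal D),$$

where $\operatorname{adj}$ is the adjugate matrix. We need it only for part (iii) below.

**Theorem 1.** *Assume (N). Let $s>3$ be a non-integer, and let $h\in C^s(\mathbb R)$ satisfy*

$$Q'(c_*)\ne0,\qquad\text{that is,}\qquad h'(\lambda_1/c_*)\neq-c_*^3/\lambda_1 .\tag{2}$$

*Then for $t$ in an open interval around $0$, problem (1) has symmetric periodic solutions*

$$(u_t,\eta_t,c_t)\in C^s(\overline{\Omega^{\eta_t}};\mathbb R^3)\times C^{s+2}(\mathbb R^2)\times\mathbb R$$

*with the following properties.*

*(i) $\|u_t-c_*e_1\|_{C^s}+|c_t-c_*|\le C|t|$ and $\|\eta_t-t\eta_*\|_{C^{s+2}}\le Ct^2$.*

*(ii) If $h'(\lambda_1/c_*)\neq0$, then $\operatorname{curl}u_t\not\equiv0$ for $t\ne0$.*

*(iii) For $0\le n\le\lfloor s\rfloor-2$, the map $t\mapsto(\bar u_t,\eta_t,c_t)$ is of class $C^n$ with values in $C^{s-1-n}\times C^{s+1-n}\times\mathbb R$.*

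### Previous results

Irrotational doubly periodic gravity-capillary waves were constructed by Reeder and Shinbrot [RS] and by Craig and Nicholls [CN]. Waves on Beltrami flows were constructed by Lokharu, Seth and Wahlén [LSW] and continued globally by Hilder, To and Wahlén [HTW]. Those problems are elliptic, whereas (1), which comes from Lortz' ansatz [L], is not.

The best previous result for (1) is the main theorem of Seth, Varholm and Wahlén [SVW, Theorem 1.2, refined in Theorem 4.5]. It assumes that $s>4$ and that $h$ is sufficiently small in $C^s$. It gives solutions in $C^s\times C^{s+1}\times\mathbb R$ with $\eta_t=t\eta_*+o(t)$ in $C^s$, together with (ii), and with (iii) for $n\le\lfloor s\rfloor-3$. To my knowledge theirs is the only proof; see [SVWW, HTW] for recent accounts of the field.

### What is new

Condition (2) holds whenever $\|h'\|_\infty<c_*^3/\lambda_1$, so Theorem 1 contains the theorem of [SVW], including its refined form. It replaces the smallness of $h$ by the exclusion of a single value of $h'(\lambda_1/c_*)$. It also allows $s>3$ and gains one derivative for $\eta$ and one in $t$.

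The main contribution is the simpler proof. The argument in [SVW] uses:

- estimates for the derivatives of the solution operator of the transport equation;
- a calculus for compositions and fixed points of maps that lose derivatives;
- two nested fixed point problems, followed by a reduced bifurcation equation;
- a second-order expansion of the solution, to detect the vorticity.

We need none of these. We solve a single equation by the implicit function theorem, and detect the vorticity by computing a circulation.

The tools have precedents. That Lagrangian variables remove a loss of derivatives is familiar from Ebin and Marsden [EM]. Our interior equations are a steady form of Cauchy's invariants, used in Hölder spaces by Frisch and Zheligovsky [FZ]. Danielski and Shnirelman [DS] take the flow lines of planar steady flows as unknowns in anisotropic spaces, and anisotropic spaces are used for bifurcation in [EFR] and work cited there. Dividing by the amplitude is the device of Crandall and Rabinowitz [CR].

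## 2. Standard tools

All Hölder exponents are positive non-integers unless stated otherwise, and $\|\cdot\|_\rho$ is the $C^\rho$ norm. Function spaces on $\mathcal D$ and $\mathbb R^2$ consist of periodic functions. The subscript $\mathrm{ee}$ means even in $a_1$ and $a_2$, and $\mathrm{oe}$ means odd in $a_1$ and even in $a_2$. We write $f|_0$ for the trace on $a_3=0$, and $\langle f\rangle$ for the mean over $a_1\in[0,\lambda_1]$.

We use the following consequences of Schauder theory [GT, Chapter 6]. The operator $g-\sigma\Delta:C^{\rho+2}(\mathbb R^2)\to C^\rho(\mathbb R^2)$ is an isomorphism. The equation $\Delta\phi=f\in C^\rho(\mathcal D)$ with Dirichlet data in $C^{\rho+2}$ has a unique solution in $C^{\rho+2}(\mathcal D)$. The same holds, up to constants, for Neumann data in $C^{\rho+1}$ satisfying the integral compatibility condition.

We also use these elementary facts.

- $C^\rho$ is a Banach algebra, and its closed balls are compact in $C^{\rho'}$ for $\rho'<\rho$.
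- $\|G\circ f\|_\rho\le C\|G\|_\rho$, where $C$ depends only on a bound for $Df$ in $C^{\max(\rho-1,0)}$.
- If $\rho>1$ and $f$ is small in $C^\rho$, then $\mathrm{id}+f$ is a bi-Lipschitz diffeomorphism onto its image, with inverse $\mathrm{id}+O(\|f\|_\rho)$ in $C^\rho$. On $\mathbb R^2$ it is onto.

Let $\rho>1$ and let $G$ be defined on a compact interval. For arguments with values in the interior of the interval, these facts have two consequences.

**(C1)** *If $G\in C^\rho$, then $\|G(c+f)-G(c)\|_\rho\le C\|f\|_\rho$ for constants $c$ and $\|f\|_\rho\le1$.*

This follows by estimating the gradient $G'(c+f)\nabla f$ in $C^{\rho-1}$.

**(C2)** *If $G\in C^\beta$ with $\beta>\rho+n$, then $f\mapsto G\circ f$ is of class $C^n$ from $C^\rho$ to $C^\rho$.*

To see this, choose polynomials $G_j\to G$ in $C^{\rho+n}$, by mollification and Weierstrass' theorem. The maps $f\mapsto G_j\circ f$ are smooth, and their $l$th derivatives are given by multiplication by $G_j^{(l)}\circ f$. For $l\le n$ these converge uniformly on bounded sets.

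Our main function space is

$$A^\rho=\{f\in C^\rho:\ \partial_1f\in C^\rho\},\qquad \|f\|_{A^\rho}=\|f\|_\rho+\|\partial_1f\|_\rho .$$

It is a Banach algebra containing $C^{\rho+1}$. Since $g-\sigma\Delta$ commutes with $\partial_1$, it is also an isomorphism $A^{\rho+2}(\mathbb R^2)\to A^\rho(\mathbb R^2)$.

## 3. Streamline coordinates

We look for a map $X:\mathcal D\to\overline{\Omega^\eta}$ that carries a parallel flow $\mu(a_2,a_3)e_1$ to $u$:

$$u\circ X=v:=\mu\,\partial_1X .$$

On $a_3=0$, let $N=\partial_1X\times\partial_2X/|\partial_1X\times\partial_2X|$, and let $(\gamma^{ij})$ be the inverse of the matrix $(\partial_iX\cdot\partial_jX)_{i,j=1,2}$. Consider the system

$$
\begin{aligned}
\sum_{i=1}^3\nabla v_i\times\nabla X_i&=\frac{H'(\mu)}{\mu}\nabla\mu\times e_1,&&\text{(3a)}\\
\partial_1\det DX&=0,&&\text{(3b)}\\
\Big(\tfrac12|v|^2+gX_3-\sigma\sum_{i,j=1}^2\gamma^{ij}N\cdot\partial_i\partial_jX-H(\mu)\Big)\Big|_0&=Q(c),&&\text{(3c)}\\
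\operatorname{av}\big((\mu-c)\det DX\big)&=0.&&\text{(3d)}
\end{aligned}
$$

**Lemma 2.** *Let $X-\mathrm{id}$ be small in $A^s(\mathcal D;\mathbb R^3)$, with $X\circ R_j=R_jX$ for $j=1,2$ and $X_3=-d$ on $a_3=-d$. Let $\mu\in C^s_{\rm ee}(\mathcal D)$ be positive and independent of $a_1$. Put*

$$Y=(X_1,X_2)|_0,\qquad \eta=X_3|_0\circ Y^{-1},\qquad u=v\circ X^{-1}.$$

*If (3) holds, then $(u,\eta,c)$ is a symmetric periodic solution of (1), with $u,\eta\in C^s$.*

*Proof.* The map $X$ is a bi-Lipschitz diffeomorphism onto its image. It maps the top of $\mathcal D$ onto the graph of $\eta$, and the bottom onto itself. So the image of the interior is a connected open set, bounded in $x_3$, whose boundary consists of these two surfaces. It is therefore $\Omega^\eta$. Regularity, periodicity and symmetry of $(u,\eta)$ follow from the definitions. Moreover $u$ is tangent to the boundary and $u_1>0$.

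Since $X_1$ is odd and increasing in $a_1$, the plane $a_1=0$ corresponds to $x_1=0$. In the variables $a$, the operator $u\cdot\nabla$ becomes $\mu\partial_1$. Hence

$$\tau\circ X=a_1/\mu,\qquad q\circ X=\lambda_1/\mu .$$

The vorticity equation in (1) says that $\sum du_i\wedge dx_i=d(h(q))\wedge d\tau$. Its pullback by $X$ is

$$\sum dv_i\wedge dX_i=d(H(\mu))\wedge d(a_1/\mu)=\frac{H'(\mu)}{\mu}\,d\mu\wedge da_1,$$

which is (3a). The change of variables formula for the divergence gives

$$\det DX\;(\operatorname{div}u)\circ X=\partial_1(\mu\det DX),$$

which vanishes by (3b). The parametric formula for mean curvature is

$$(\nabla\cdot\mathbf n)\circ Y=-\sum\gamma^{ij}N\cdot\partial_i\partial_jX|_0,$$

so (3c) is the dynamic boundary condition.

Finally, the integral of $u_1-c$ over a period cell equals that of $(\mu\partial_1X_1-c)\det DX$. Here $\mu$ and $\det DX$ are independent of $a_1$, and $\langle\partial_1X_1\rangle=1$. So the integral vanishes by (3d). ∎

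## 4. The equation to be solved

We factor out the amplitude by writing

$$X=\mathrm{id}+t\xi,\qquad \mu=c+tm,\qquad v=\mu(e_1+t\partial_1\xi).$$

For $r>2$, let $E^r$ be the Banach space of triples

$$y=(\xi,m,c)\in A^r(\mathcal D;\mathbb R^3)\times C^r_{\rm ee}(\mathcal D)\times\mathbb R$$

such that

$$\partial_1m=0,\qquad \xi\circ R_j=R_j\xi,\qquad \xi_3|_{a_3=-d}=0,\qquad \langle\xi\rangle=(1+a_3/d)\,\langle\xi_3|_0\rangle\,e_3 .$$

The last condition fixes the labelling of the streamlines. Let $Z^{r-1}$ be the space of divergence-free $(-)$-symmetric fields in $C^{r-1}(\mathcal D;\mathbb R^3)$, and put

$$F^r=Z^{r-1}\times C^{r-1}_{\rm oe}(\mathcal D)\times A^{r-2}_{\rm ee}(\mathbb R^2)\times\mathbb R\times\mathbb R .$$

With $\nu(\mu)=Q'(\mu)/\mu=1-H'(\mu)/\mu$, define $\Phi(t,y)$ by

$$
\begin{aligned}
\Phi_1&=\nu(\mu)\nabla m\times e_1+\operatorname{curl}(\mu\partial_1\xi)+\sum\nabla v_i\times\nabla\xi_i,\\
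\Phi_2&=\operatorname{tr}\big(\operatorname{adj}(DX)\,D\partial_1\xi\big),\\
\Phi_3&=\Big(m\int_0^1Q'(c+\theta tm)\,d\theta+\mu^2\big(\partial_1\xi_1+\tfrac t2|\partial_1\xi|^2\big)+g\xi_3-\sigma\sum\gamma^{ij}N\cdot\partial_i\partial_j\xi\Big)\Big|_0,\\
\Phi_4&=\operatorname{av}(m\det DX),\\
\Phi_5&=\operatorname{av}\big((\xi_3|_0-\eta_*)\eta_*\big).
\end{aligned}
$$

Substitution shows that (3a)–(3d) are exactly $t\Phi_1=0,\dots,t\Phi_4=0$. The equation $\Phi_5=0$ normalises the amplitude.

Let

$$\xi_*=\nabla\big(\eta_*(a')f_\kappa(a_3)\big),\qquad y_*=(\xi_*,0,c_*)\in E^r .$$

The function $\eta_*f_\kappa$ is harmonic, and $f_\kappa'(0)=1$. Therefore

$$\Phi(0,\xi_*,0,c)=(0,0,\ell_\kappa(c)\eta_*,0,0),\tag{4}$$

and in particular $\Phi(0,y_*)=0$.

Put $\nu_*=\nu(c_*)$, which is nonzero by (2). For $z=(\dot\xi,\dot m,\dot c)\in E^r$, write

$$w=c_*\partial_1\dot\xi+\nu_*\dot m\,e_1,\qquad \zeta=\dot\xi_3|_0,\tag{5}$$

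and define

$$Lz=\Big(\operatorname{curl}w,\ \ \frac{\operatorname{div}w}{c_*},\ \ (g-\sigma\Delta)\zeta+c_*w_1|_0+\dot c\,\ell_\kappa'(c_*)\eta_*,\ \ \frac{\operatorname{av}w_1}{\nu_*},\ \ \operatorname{av}(\zeta\eta_*)\Big).$$

**Lemma 3.** *Let $2<r\le s$. Then $\Phi$ maps a neighbourhood of $(0,y_*)$ in $\mathbb R\times E^r$ into $F^r$, and on this neighbourhood*

$$\|\Phi(t,y_*+z)-Lz\|_{F^r}\le C\big(|t|+\|z\|_{E^r}^2\big).\tag{6}$$

*If $r+n<s$, then $\Phi$ is of class $C^n$ there.*

*Proof.* We first check the symmetries. The field $\Phi_1$ is the curl of the $(+)$-symmetric field

$$\Big(\int_0^m\nu(c+t\theta)\,d\theta\Big)e_1+\mu\partial_1\xi+(D\xi)^{\mathsf T}v,$$

so it is divergence free and $(-)$-symmetric. Since $X$ commutes with the reflections, $\det DX$ and $\Phi_3$ are even in $a_1$ and $a_2$, and $\Phi_2$ has parity $\mathrm{oe}$.

Let $\Phi^0$ be obtained from $\Phi$ by replacing the two coefficients

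$$\nu(c+tm)\qquad\text{and}\qquad\int_0^1Q'(c+\theta tm)\,d\theta\tag{7}$$

by the constants $\nu(c_*)$ and $Q'(c_*)$. We claim that $\Phi^0$ is analytic near $(0,y_*)$ with values in $F^r$.

The functions $\xi,\partial_1\xi,m$ all lie in $C^r$. The components $\Phi_1^0$ and $\Phi_2^0$ are polynomials in $t$, $c$, these functions and their first derivatives, so they are polynomial maps into the algebra $C^{r-1}$. On $a_3=0$, the functions $m,\xi,\partial_i\xi,\partial_i\partial_j\xi$ with $i,j\le2$ lie in the algebra $A^{r-2}$. Also, $\gamma^{ij}N$ is a convergent power series in the entries of $t\partial_1\xi$ and $t\partial_2\xi$. So $\Phi^0_3$ is analytic into $A^{r-2}$. The last two components are polynomial. This proves the claim.

At $t=0$ and $c=c_*$ we have $X=\mathrm{id}$ and $v=c_*e_1$. There $\Phi^0$ is affine in $(\xi,m)$, with linear part $L(\cdot,\cdot,0)$. The derivative in $c$ at $(0,y_*)$ is given by (4). Thus $D_y\Phi^0(0,y_*)=L$, and $\Phi^0$ satisfies (6) by Taylor's theorem.

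It remains to treat $\Phi-\Phi^0$. Since $C^{r-1}\subset A^{r-2}$, both coefficients (7) are needed only in $C^{r-1}$. The functions $\nu$ and $Q'$ are $C^{s-1}$ near $c_*$, so (C1) gives

$$\|\Phi-\Phi^0\|_{F^r}\le C\big(|t|+|c-c_*|\big)\|m\|_r .$$

The $m$-component of $y_*$ is zero, so this proves (6). If $r+n<s$, then by (C2) the coefficients (7) are $C^n$ maps into $C^{r-1}$. Hence $\Phi$ is $C^n$. ∎

## 5. The linearisation is invertible

In the variables (5), the operator $L$ is that of classical linear wave theory. We start with the standard div–curl problem in a flat slab.

**Lemma 4.** *Let $r>2$, $\omega\in Z^{r-1}$, $\delta\in C^{r-1}_{\rm oe}(\mathcal D)$, $\beta\in C^r_{\rm oe}(\mathbb R^2)$ and $\alpha\in\mathbb R$. There is exactly one $(+)$-symmetric $w\in C^r(\mathcal D;\mathbb R^3)$ with*

$$\operatorname{curl}w=\omega,\quad \operatorname{div}w=\delta,\quad w_3|_0=\beta,\quad w_3|_{a_3=-d}=0,\quad \operatorname{av}w_1=\alpha .$$

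*Proof.* Solve $-\Delta\Psi=\omega$ with $\Psi_1=\Psi_2=\partial_3\Psi_3=0$ on $\partial\mathcal D$. Solve $\Delta\phi=\delta$ with $\partial_3\phi=\beta$ on the top and $\partial_3\phi=0$ on the bottom. The two Neumann problems are solvable because $\omega_3$ is odd in $a_2$ and $\delta,\beta$ are odd in $a_1$. We take their solutions with mean zero. Then $\Psi,\phi\in C^{r+1}$ inherit the parities of the data.

The function $\operatorname{div}\Psi$ is harmonic and vanishes on $\partial\mathcal D$, so it is zero. Hence $\operatorname{curl}\operatorname{curl}\Psi=\omega$. Also $(\operatorname{curl}\Psi)_3=0$ on $\partial\mathcal D$. So $\operatorname{curl}\Psi+\nabla\phi$, plus a suitable constant multiple of $e_1$, is a solution.

For uniqueness, note that $\operatorname{av}w_2=0$ by symmetry. If $\operatorname{curl}w=0$ and $\operatorname{av}w_1=0$, then $w$ is therefore the gradient of a periodic function. For zero data this function is harmonic with zero Neumann data, so it is constant. ∎

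**Lemma 5.** *For every $r>2$, the operator $L:E^r\to F^r$ is an isomorphism.*

*Proof.* Formula (5) identifies the pairs $(\dot\xi,\dot m)$ with the pairs $(w,\zeta)$ in which $w\in C^r$ is $(+)$-symmetric, $\zeta\in A^r_{\rm ee}$, and

$$w_3|_0=c_*\partial_1\zeta,\qquad w_3|_{a_3=-d}=0.\tag{8}$$

Indeed, $w_2$ and $w_3$ are odd in $a_1$, so $\langle w\rangle=\langle w_1\rangle e_1$. The inverse of (5) is then

$$\dot m=\frac{\langle w_1\rangle}{\nu_*},\qquad \dot\xi=\frac1{c_*}\partial_1^{-1}\big(w-\langle w\rangle\big)+\Big(1+\frac{a_3}d\Big)\langle\zeta\rangle e_3 .$$

Here, for $\langle f\rangle=0$, the function $\partial_1^{-1}f=\lambda_1^{-1}\int_0^{\lambda_1}\theta f(\cdot+\theta e_1)\,d\theta$ is the primitive of $f$ with zero mean in $a_1$. It lies in $A^r$ when $f\in C^r$.

*$L$ is Fredholm of index zero.* The bounded operator

$$L_0z=\big(\operatorname{curl}w,\ c_*^{-1}\operatorname{div}w,\ (g-\sigma\Delta)\zeta,\ \nu_*^{-1}\operatorname{av}w_1,\ \dot c\big)$$

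is bijective from $E^r$ to $F^r$. Its third component determines $\zeta\in A^r_{\rm ee}$, and then Lemma 4, with $\beta=c_*\partial_1\zeta\in C^r_{\rm oe}$, determines $w$. The difference $L-L_0$ consists of finite-rank terms and the term $c_*w_1|_0$. The latter is compact, because $C^r$ embeds compactly in $C^{r-1}\subset A^{r-2}$.

*$L$ is injective.* Let $Lz=0$. As in Lemma 4, $w=\nabla\phi$ with $\phi$ periodic and harmonic. By (8), the horizontal Fourier coefficients of $\phi$ are $\hat\phi(k,a_3)=ic_*k_1f_k(a_3)\hat\zeta(k)$ for $k\ne0$. The third component of $Lz=0$ becomes

$$\ell_k(c_*)\,\hat\zeta(k)+\dot c\,\ell'_\kappa(c_*)\,\hat\eta_*(k)=0\qquad\text{for all }k.$$

Taking $k=\kappa$ gives $\dot c=0$, since $\ell_\kappa'(c_*)=-2c_*\kappa_1^2f_\kappa(0)\neq0$. By (N) and evenness, $\zeta$ is then a multiple of $\eta_*$. The fifth component gives $\zeta=0$. Hence $w=0$ and $z=0$. ∎

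## 6. Proof of Theorem 1

### Existence

Put $K=\lfloor s\rfloor\ge3$ and fix $s'\in(K,s)$. Let $1\le n\le K-2$. Then $r=s'-n$ satisfies $r>2$ and $r+n<s$. By Lemmas 3 and 5, $\Phi$ is $C^n$ near $(0,y_*)$ in $\mathbb R\times E^r$, and $D_y\Phi(0,y_*)=L$ is invertible. The implicit function theorem gives a $C^n$ curve $z(t)\in E^{s'-n}$ with

$$\Phi(t,y_*+z(t))=0,\qquad z(0)=0 .$$

As in the usual proof of that theorem, $z(t)$ is the limit in $E^{s'-n}$ of the iterates, starting at $0$, of the contraction

$$T_t(z)=z-L^{-1}\Phi(t,y_*+z).$$

In particular, the curve does not depend on $n$.

The same iterates are bounded in $E^s$. By (6) and Lemma 5 with $r=s$,

$$\|T_t(z)\|_{E^s}\le C_0\big(|t|+\|z\|_{E^s}^2\big)$$

for small $t$ and $z$. So for small $t$ with $4C_0^2|t|\le1$, the map $T_t$ preserves the ball $\|z\|_{E^s}\le2C_0|t|$. This ball is compact, hence closed, in $E^{s'-n}$. Therefore

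$$\|z(t)\|_{E^s}\le2C_0|t|.\tag{9}$$

Write $y_*+z(t)=(\xi,m,c)$. Lemma 2 now gives symmetric periodic solutions $(u_t,\eta_t,c_t)$ of (1), and (9) gives the first estimate in (i).

### The free surface

Let $\mathcal M(\eta)=g\eta+\sigma\nabla\cdot\mathbf n$. For each $\rho>0$, this is a smooth map $C^{\rho+2}\to C^\rho$ with derivative $g-\sigma\Delta$ at $0$. So it has a smooth local inverse. Moreover, $\mathcal M$ is injective on periodic $C^2$ functions, because it is the gradient of the strictly convex functional

$$\int\Big(\tfrac g2\eta^2+\sigma\sqrt{1+|\nabla\eta|^2}\Big)\,dx'.$$

The dynamic boundary condition reads $\mathcal M(\eta_t)=P_t$, where

$$P_t\circ Y=\Big(Q(c)-Q(\mu)-\mu^2\big(t\partial_1\xi_1+\tfrac{t^2}2|\partial_1\xi|^2\big)\Big)\Big|_0.\tag{10}$$

By (9), $\mu-c=O(t^2)$ and $\partial_1\xi=\partial_1\xi_*+O(t)$ in $C^s$. By (C1), the right side of (10) is therefore

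$$tc_*^2\kappa_1^2f_\kappa(0)\eta_*+O(t^2)=t(g-\sigma\Delta)\eta_*+O(t^2)\qquad\text{in }C^s .$$

Since $\eta_*$ is smooth and $Y^{-1}=\mathrm{id}+O(t)$ in $C^s$, the function $P_t$ has the same expansion. Applying the local inverse of $\mathcal M$ with $\rho=s$, and using injectivity, we get $\eta_t\in C^{s+2}$ and $\eta_t=t\eta_*+O(t^2)$ in $C^{s+2}$. This proves (i).

### Vorticity

Suppose that $h'(\lambda_1/c_*)\neq0$, so that $H'(\mu)$ vanishes nowhere for small $t$. Suppose also that $\operatorname{curl}u_t\equiv0$ for some small $t\neq0$.

Then both sides of (3a) vanish. From the right side, $\mu$ is constant. From the left side, the periodic one-form $v\cdot dX$ is closed. Hence the circulation

$$\int_0^{\lambda_1}v\cdot\partial_1X\,da_1=\lambda_1\mu\big(1+t^2\langle|\partial_1\xi|^2\rangle\big)$$

is independent of $(a_2,a_3)$. So $\langle|\partial_1\xi|^2\rangle$ is constant.

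By (9), however, this function is uniformly within $O(t)$ of $\langle|\partial_1\xi_*|^2\rangle$. On $a_2=0$ the latter equals

$$\tfrac12\kappa_1^2\big(\kappa_1^2f_\kappa(a_3)^2+f_\kappa'(a_3)^2\big),$$

which is strictly increasing in $a_3$. This is a contradiction for small $t$, and (ii) follows.

### Dependence on $t$

We know that $z$ is $C^n$ into $E^{s'-n}$ for $1\le n\le K-2$. This also holds for $n=0$, by (9) and compactness. It remains to change variables, and derivatives of integer order suffice for this.

Call a function of $t$ and the space variables *regular* if its partial derivatives of total order at most $K$, of which at most $K-2$ are in $t$, exist and are continuous. A periodic regular function is $C^n$ in $t$ with values in $C^{K-n}\subset C^{s-1-n}$, for $0\le n\le K-2$.

By the chain rule, products and compositions in the space variables preserve regularity. So does inversion of a family of diffeomorphisms $W$ of $\mathbb R^2$ or of $\mathcal D$. This follows by induction from

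$$D(W^{-1})=(DW)^{-1}\circ W^{-1},\qquad \partial_t(W^{-1})=-\big((DW)^{-1}\partial_tW\big)\circ W^{-1}.$$

The functions $X,\partial_1\xi,v,\mu,c$ are regular. Hence so are $Y^{-1}$, $\eta_t$ and, by (10), $P_t$. Applying the smooth local inverse of $\mathcal M$ with $\rho=s-1-n$ shows that $\eta_t$ is $C^n$ into $C^{s+1-n}$. In particular, $D\Pi$ is regular.

Finally,

$$\Pi^{-1}(x)=\Big(x',\ d\,\frac{x_3-\eta_t(x')}{d+\eta_t(x')}\Big),$$

so $W=\Pi^{-1}\circ X$ is a regular family of diffeomorphisms of $\mathcal D$. Therefore $\bar u_t=\operatorname{adj}(D\Pi)\,(v\circ W^{-1})$ is regular. This proves (iii) and completes the proof of Theorem 1. ∎

**Remark.** The lower exponents $s'-n$ enter the existence proof only because $h$ has finite smoothness. If $h$ is $C^\infty$ or real analytic, then the coefficients (7), and hence $\Phi$, are $C^\infty$ or analytic on $E^s$ itself. The implicit function theorem then applies directly in $E^s$. The branch $(X-\mathrm{id},\mu,c)$ is $C^\infty$ or analytic in $t$ with values in $A^s\times C^s\times\mathbb R$, with no loss of derivatives.

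## References

[CN] W. Craig and D. P. Nicholls, *Traveling two and three dimensional capillary gravity water waves*, SIAM J. Math. Anal. 32 (2000), 323–359.

[CR] M. G. Crandall and P. H. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971), 321–340.

[DS] A. Danielski and A. Shnirelman, *Complex analytic structure of stationary flows of an ideal incompressible fluid*, arXiv:2405.06679.

[EFR] A. Enciso, A. J. Fernández and D. Ruiz, *Smooth nonradial stationary Euler flows on the plane with compact support*, arXiv:2406.04414.

[EM] D. G. Ebin and J. Marsden, *Groups of diffeomorphisms and the motion of an incompressible fluid*, Ann. of Math. 92 (1970), 102–163.

[FZ] U. Frisch and V. Zheligovsky, *A very smooth ride in a rough sea*, Comm. Math. Phys. 326 (2014), 499–505; arXiv:1212.4333.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

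[HTW] B. Hilder, G. To and E. Wahlén, *Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows*, arXiv:2607.03282.

[L] D. Lortz, *Über die Existenz toroidaler magnetohydrostatischer Gleichgewichte ohne Rotationstransformation*, Z. Angew. Math. Phys. 21 (1970), 196–211.

[LSW] E. Lokharu, D. S. Seth and E. Wahlén, *An existence theory for small-amplitude doubly periodic water waves with vorticity*, Arch. Ration. Mech. Anal. 238 (2020), 607–637; arXiv:1908.02655.

[RS] J. Reeder and M. Shinbrot, *Three-dimensional, nonlinear wave interaction in water of constant depth*, Nonlinear Anal. 5 (1981), 303–323.

[SVW] D. S. Seth, K. Varholm and E. Wahlén, *Symmetric doubly periodic gravity-capillary waves with small vorticity*, Adv. Math. 447 (2024), 109683; arXiv:2204.13093. Theorem numbers refer to the arXiv version.

[SVWW] D. S. Seth, K. Varholm, E. Wahlén and J. Weber, *Rigidity of symmetric doubly-periodic water waves near shear flows*, Nonlinearity 39 (2026), 035015; arXiv:2504.20221.
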